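\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{remark}[defn]{Remark}
\newtheorem*{convention}{Convention}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tpn}[1]{\mathbb{R}^{#1}/\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Lbar}{\overline{L}}
\renewcommand{\epsilon}{\varepsilon}

\title{Tropically convex varieties and elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hampe states that a tropical variety is tropically convex exactly when it is supported on the tropical linear space of a valuated matroid. We give a short proof that starts from the definitions. Two observations about coordinate projections show that a tropically convex variety satisfies the elimination axiom, and an explicit formula then produces the valuated matroid. The proof uses neither a reduction to fans nor the classification of tropical varieties of degree one.
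\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry has two natural notions of linearity. The first comes from Pl\"ucker coordinates: A \emph{valuated matroid} $(M,w)$ in the sense of Dress and Wenzel \cite{DW92} defines a balanced polyhedral complex $B(M,w)$, its \emph{tropical linear space} \cite{Spe08,MS15}. The second comes from arithmetic: Following Develin and Sturmfels \cite{DS04}, a set is \emph{tropically convex} if it contains all $(\max,+)$-linear combinations of its points. Hampe discovered that for tropical varieties the two notions agree.

\begin{theorem}[{\cite[Theorem 1.1]{Ham15}}]\label{main_theorem}
The support $\abs{X}$ of a tropical variety $X$ in $\tpn{n}$ is tropically convex if and only if there is a valuated matroid $(M,w)$ on $[n]$ with $\abs{X}=B(M,w)$.
\end{theorem}

The only earlier proof we know of is Hampe's. It first treats fans, by placing a tropically convex fan in a skeleton of the permutohedral fan and then deriving the flat axioms of a matroid from the balancing condition. For a general variety, it shows that stars and recession fans inherit tropical convexity, and it controls the weights through the irreducibility of Bergman fans \cite{FR13}. The valuation is finally supplied by Fink's theorem that tropical varieties of degree one are tropical linear spaces \cite[Theorem 6.5]{Fin13}.

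In this paper we give a proof that needs none of these steps. Choose a maximal cell, a point $u$ in it, and a set $B$ of coordinates that parametrize the cell. By balancing, the coordinates in $B$ take arbitrary values on the variety. By convexity, a point of the variety that lies below $u$ in these coordinates lies below $u$ in all coordinates. So we can send one coordinate in $B$ to $-\infty$ while another stays fixed and none increases. This gives the \emph{elimination axiom} for valuated matroids.

That elimination characterizes valuated matroids is due to Murota and Tamura \cite[Theorems 3.1 and 3.4]{MT01}, see also \cite[Section 2.1]{MR18}. We prove the version we need, so that no part of the argument rests on a citation. Our use of projections is closest to the work of Feichtner and Sturmfels \cite[Theorem 4.2]{FS05} and Rinc\'on \cite[Section 2]{Rin13}. They start from a (valuated) matroid and cover its linear space by pieces that project bijectively onto coordinate spaces. We go in the opposite direction, from the projections to the matroid.

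Section \ref{section_prelim} fixes the definitions and recalls the easy implication of Theorem \ref{main_theorem}. Section \ref{section_varieties} contains all of the geometry, namely the two lemmas on projections and the elimination property. In Section \ref{section_proof} we write down the valuated matroid and finish the proof.

\section{Preliminaries}\label{section_prelim}

\begin{convention}
We use $\oplus=\max$ and $\odot=+$ on $\T:=\R\cup\{-\infty\}$. For $x,y\in\T^n$ and $\lambda\in\R$, the expressions $x\oplus y$, $\lambda\odot x$ and $x\leq y$ are read componentwise. The projection onto the coordinates in $B\subseteq[n]$ is $\pi_B$. We abbreviate $B\cup\{j\}$ to $B+j$ and $B\setminus\{b\}$ to $B-b$.
\end{convention}

\subsection{Tropical convexity}

\begin{defn}
A set $L\subseteq\R^n$ is \emph{tropically convex} if $x,y\in L$ and $\lambda\in\R$ imply $x\oplus y\in L$ and $\lambda\odot x\in L$. A subset of $\tpn{n}:=\R^n/\R(1,\dots,1)$ is tropically convex if its preimage in $\R^n$ is.
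\end{defn}

We give $\T$ the topology that makes $\exp:\T\to[0,\infty)$ a homeomorphism. Closed subsets of $\T^n$ that are bounded from above are then compact. We write $\Lbar$ for the closure of $L$ in $\T^n$. If $L$ is nonempty and tropically convex, then $\Lbar$ contains $(-\infty,\dots,-\infty)$ and, by continuity, is stable under the same two operations. If $L$ is closed in $\R^n$, then $\Lbar\cap\R^n=L$.

\begin{defn}
We say that $\Lbar$ has the \emph{elimination property} if the following holds: Whenever $x,y\in\Lbar$ and $i,j\in[n]$ satisfy $x_i=y_i\neq-\infty$ and $x_j>y_j$, there is a $z\in\Lbar$ with
\[
z\leq x\oplus y,\qquad z_i=-\infty,\qquad z_j=x_j.
\]
\end{defn}

\subsection{Tropical varieties}

For a polyhedron $\sigma$, let $V_\sigma$ be the vector space spanned by the differences of its points.

\begin{defn}
A \emph{tropical variety} $X$ is a nonempty, finite, pure, rational polyhedral complex in $\tpn{n}$ with positive integer weights $\omega(\sigma)$ on its maximal cells, such that each cell $\tau$ of codimension one satisfies the \emph{balancing condition}
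\begin{equation}\label{eq_balancing}
\sum_{\sigma>\tau}\omega(\sigma)\,u_{\sigma/\tau}\in V_\tau.
\end{equation}
The sum runs over the maximal cells containing $\tau$, and $u_{\sigma/\tau}\in V_\sigma\setminus V_\tau$ represents the primitive lattice vector of $V_\sigma/V_\tau$ that points from $\tau$ into $\sigma$.
\end{defn}

We will always replace the cells of $X$ by their preimages in $\R^n$. This preserves \eqref{eq_balancing}, and every $V_\sigma$ then contains $(1,\dots,1)$.

\subsection{Tropical linear spaces}

\begin{defn}
Let $w$ be a $\T$-valued function on the $r$-element subsets of $[n]$, and call $B$ a \emph{basis} if $w(B)$ is finite. Assume that a basis exists and that for all bases $A,B$ and all $j\in A\setminus B$ there is a $b\in B\setminus A$ with
\begin{equation}\label{eq_exchange}
w(A)+w(B)\leq w(A-j+b)+w(B-b+j).
\end{equation}
Then the bases form a matroid $M$, and $(M,w)$ is called a \emph{valuated matroid}. Its \emph{tropical linear space} $B(M,w)$ consists of all $x\in\tpn{n}$ such that
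\[
\max_{k\in S}\,\{w(S-k)+x_k\}
\]
is attained at least twice for every $(r+1)$-element set $S$ that contains a basis.
\end{defn}

\begin{remark}
Up to additive constants, the vectors $(w(S-k))_{k\in S}$ are the valuated circuits of $(M,w)$, so this agrees with the definition in \cite{Ham15}. If the maximum is attained only at $j$, then $S-j$ is a basis. Hence $x\in B(M,w)$ if and only if
\begin{equation}\label{eq_linear}
w(B)+x_j\leq\max_{b\in B}\,\{w(B-b+j)+x_b\}
\end{equation}
for all bases $B$ and all $j\notin B$. We will work with this description.
\end{remark}

One implication of Theorem \ref{main_theorem} is well known.

\begin{prop}\label{prop_easy}
Every tropical linear space is tropically convex.
\end{prop}

\begin{proof}
As functions of $x$, both sides of \eqref{eq_linear} commute with $\oplus$ and with tropical scalar multiplication.
\end{proof}

\section{Tropically convex varieties}\label{section_varieties}

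In this section $X$ is a tropical variety and $L\subseteq\R^n$ is the preimage of $\abs{X}$. We call $B\subseteq[n]$ a \emph{frame} of a maximal cell $\sigma$ if $\pi_B:V_\sigma\to\R^B$ is bijective. Equivalently, the coordinate functions indexed by $B$ form a basis of the dual space $V_\sigma^*$.

The first lemma is the only place where balancing enters. It is a standard consequence of the push-forward of tropical cycles (see \cite{GKM09}), and it has a quick direct proof.

\begin{lemma}\label{lemma_onto}
If $B$ is a frame of some maximal cell, then $\pi_B(L)=\R^B$.
\end{lemma}

\begin{proof}
Let $Y\subseteq\R^B$ be the union of the images of all maximal cells with frame $B$. It is closed and has nonempty interior. Let $U\subseteq\R^B$ be the complement of the images of all cells of codimension at least two in $X$. It is connected and dense. We show that each point of $Y\cap U$ is an interior point of $Y$. Then $Y\cap U$ is nonempty, open and closed in $U$, so $U\subseteq Y$ and therefore $Y=\R^B$.

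A point of $Y\cap U$ has the form $\pi_B(p)$, where $p$ lies in the relative interior either of a maximal cell $\sigma$ with frame $B$ or of a facet $\tau$ of such a cell. The first case is clear. In the second, $H:=\pi_B(V_\tau)$ is a hyperplane that does not contain $\pi_B(u_{\sigma/\tau})$. As the weights are positive, \eqref{eq_balancing} gives a maximal cell $\sigma'>\tau$ with $\pi_B(u_{\sigma'/\tau})$ strictly on the other side of $H$. Thus $B$ is also a frame of $\sigma'$, and $\pi_B(\sigma)\cup\pi_B(\sigma')$ is a neighborhood of $\pi_B(p)$.
\end{proof}

\begin{lemma}\label{lemma_order}
Assume that $L$ is tropically convex, and let $B$ be a frame of a maximal cell $\sigma$. Then for all $u\in\sigma$ and $z\in L$ we have
\[
\max_{k\in[n]}\,\{z_k-u_k\}=\max_{k\in B}\,\{z_k-u_k\}.
\]
In particular, $\pi_B(z)\leq\pi_B(u)$ implies $z\leq u$.
\end{lemma}

\begin{proof}
Both sides are continuous in $u$, so we may take $u$ in the relative interior of $\sigma$. Then $L$ agrees with $\sigma$ near $u$. After replacing $z$ by a tropical multiple, the left hand side is $0$. Suppose that the right hand side is negative. For $\epsilon>0$, the point $u\oplus(\epsilon\odot z)\in L$ has distance exactly $\epsilon$ from $u$ in the maximum norm. If $\epsilon$ is small, it lies in $\sigma$ and agrees with $u$ on $B$. This is impossible, since $\pi_B$ is injective on $\sigma$.
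\end{proof}

\begin{prop}\label{prop_elimination}
If $L$ is tropically convex, then $\Lbar$ has the elimination property.
\end{prop}

\begin{proof}
Let $x_i=y_i\neq-\infty$ and $x_j>y_j$, and assume first that $x,y\in L$. Consider the points
\[
u:=x\oplus y\qquad\text{and}\qquad u':=((-\epsilon)\odot x)\oplus y
\]
of $L$. Choose $0<\epsilon<x_j-y_j$ so small that every cell containing $u'$ also contains $u$, and let $\sigma$ be a maximal cell containing $u'$. The vectors $(1,\dots,1)$ and $u-u'$ lie in $V_\sigma$, and their entries in positions $i,j$ are $(1,1)$ and $(0,\epsilon)$. So the $i$-th and $j$-th coordinate functions are linearly independent on $V_\sigma$. As the coordinate functions span $V_\sigma^*$, we can extend $\{i,j\}$ to a frame $B$ of $\sigma$.

By Lemma \ref{lemma_onto}, for each $t\in\N$ there is a $z^t\in L$ with $\pi_B(z^t)=\pi_B(u-te_i)$, where $e_i$ is the $i$-th unit vector. Thus $z^t_i=u_i-t$ and $z^t_j=x_j$, and Lemma \ref{lemma_order} gives $z^t\leq u$. By compactness the sequence has an accumulation point $z\in\Lbar$, and this point is as required.

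In general, write $x$ and $y$ as limits of points $x^t,y^t\in L$. Since $x^t_i-y^t_i$ tends to $0$, we can rescale $y^t$ tropically so that $x^t_i=y^t_i$. For large $t$ we also have $x^t_j>y^t_j$, and the first case provides $z^t\in\Lbar$ with $z^t\leq x^t\oplus y^t$, $z^t_i=-\infty$ and $z^t_j=x^t_j$. Again we take an accumulation point.
\end{proof}

\section{Elimination and valuated matroids}\label{section_proof}

What remains is the following version of the theorem of Murota and Tamura \cite{MT01}, in which polyhedra no longer appear.

\begin{prop}\label{prop_matroid}
Let $L\subseteq\R^n$ be nonempty, closed and tropically convex, and assume that $\Lbar$ has the elimination property. Then $L$ is the preimage of $B(M,w)$ for a loopfree valuated matroid $(M,w)$ on $[n]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
If $\abs{X}$ is tropically convex, apply Propositions \ref{prop_elimination} and \ref{prop_matroid} to its preimage in $\R^n$. The converse is Proposition \ref{prop_easy}.
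\end{proof}

From now on $L$ is as in Proposition \ref{prop_matroid}. We construct $w$ by imitating the formula for the volume of a parallelepiped as a product of successive heights. This assigns values to sets of all sizes, as in Murota's valuations on independent sets \cite{Mur97}. For $I\subseteq[n]$, let $p^I$ be the greatest element of
\[
\{x\in\Lbar;\ x\leq0\text{ and }x_i=-\infty\text{ for all }i\in I\}.
\]
It exists because this set is nonempty, compact and stable under $\oplus$: Maximize each coordinate separately and take the tropical sum of the $n$ maximizers. The entry $p^I_k$ plays the role of the height of $k$ over $I$.

\begin{lemma}\label{lemma_volume}
There is a function $w:2^{[n]}\to\T$ with $w(\emptyset)=0$ and
\begin{equation}\label{eq_volume}
w(I+k)=w(I)+p^I_k\qquad\text{for all }I\subseteq[n]\text{ and }k\notin I.
\end{equation}
\end{lemma}

\begin{proof}
We have to show that
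\[
w(\{i_1,\dots,i_s\}):=p^{\emptyset}_{i_1}+p^{\{i_1\}}_{i_2}+\dots+p^{\{i_1,\dots,i_{s-1}\}}_{i_s}
\]
does not depend on the order of the elements. It is enough to swap two neighbors, and by symmetry it is enough to prove
\[
p^I_j+p^{I+j}_i\leq p^I_i+p^{I+i}_j
\]
for distinct $i,j\notin I$. We may assume that the left hand side is finite. As $p^{I+j}\leq p^I$, the number $\lambda:=p^{I+j}_i-p^I_i$ is then finite and at most $0$. The points $x:=\lambda\odot p^I$ and $y:=p^{I+j}$ satisfy $x_i=y_i\neq-\infty$ and $x_j>y_j=-\infty$. Elimination gives a $z\in\Lbar$ with $z\leq p^I$, $z_i=-\infty$ and $z_j=\lambda+p^I_j$. The first two properties imply $z\leq p^{I+i}$. Hence $\lambda+p^I_j\leq p^{I+i}_j$, which is the claim.
\end{proof}

Let $r$ be the largest size of a set on which $w$ is finite. We have $r\geq1$, since $L\neq\emptyset$ implies $p^\emptyset\in\R^n$. Call an $r$-element set $B$ a basis if $w(B)$ is finite. For $b\in B$, the value $w(B-b)$ is then finite by \eqref{eq_volume}, so we can define
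\[
c^{B,b}:=(w(B-b)-w(B))\odot p^{B-b}\in\Lbar.
\]
Again by \eqref{eq_volume}, its entries are
\begin{equation}\label{eq_cocircuit}
c^{B,b}_k=\begin{cases}
0,&\text{if }k=b,\\
-\infty,&\text{if }k\in B-b,\\
w(B-b+k)-w(B),&\text{if }k\notin B.
\end{cases}
\end{equation}
These points will be the fundamental cocircuits of the valuated matroid. The descent in the next proof follows the pattern of an argument for fundamental circuits in \cite[Section 2]{Rin13}.

\begin{lemma}\label{lemma_contained}
Every $x\in\Lbar$ satisfies \eqref{eq_linear} for all bases $B$ and all $j\notin B$.
\end{lemma}

\begin{proof}
Fix $B$ and $j$. By \eqref{eq_cocircuit}, a counterexample is a point $x\in\Lbar$ with
\[
x_j>x_b+c^{B,b}_j\qquad\text{for all }b\in B.
\]
Suppose there is one, and choose it with as few finite entries in $B$ as possible. If $x_b$ is finite for some $b\in B$, then $y:=x_b\odot c^{B,b}$ satisfies $y_b=x_b$, $y_j<x_j$ and $\pi_B(y)\leq\pi_B(x)$. Elimination gives a $z\in\Lbar$ with $z_b=-\infty$, $z_j=x_j$ and $\pi_B(z)\leq\pi_B(x)$. This is a counterexample with fewer finite entries in $B$.

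So $x$ equals $-\infty$ on all of $B$, while $x_j$ is finite. A tropical multiple of $x$ lies below $0$ and hence below $p^B$. Therefore $w(B+j)=w(B)+p^B_j$ is finite, contrary to the choice of $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_matroid}]
Let $A,B$ be bases and $j\in A\setminus B$. By Lemma \ref{lemma_contained} for the point $c^{A,j}$, there is a $b\in B$ with
\[
w(B)\leq w(B-b+j)+c^{A,j}_b.
\]
As $c^{A,j}_b$ is finite and $b\neq j$, equation \eqref{eq_cocircuit} shows that $b\notin A$ and turns this inequality into \eqref{eq_exchange}. So the restriction of $w$ to $r$-element sets is a valuated matroid $(M,w)$. By Lemma \ref{lemma_contained}, $L$ lies in the preimage of $B(M,w)$. In particular $M$ is loopfree, because \eqref{eq_linear} has no solution in $\R^n$ when $j$ is a loop.

Conversely, let $x\in\R^n$ satisfy all inequalities \eqref{eq_linear}. As in the projection formula of \cite{Cor13,Rin13}, choose a basis $B$ that maximizes $w(B)-\sum_{b\in B}x_b$. Then
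\[
w(B-b+j)+x_b\leq w(B)+x_j\qquad\text{for all }b\in B\text{ and }j\notin B,
\]
so for this basis \eqref{eq_linear} is an equality for every $j\notin B$. By \eqref{eq_cocircuit}, this means that
\[
x=\bigoplus_{b\in B}x_b\odot c^{B,b}.
\]
Hence $x\in\Lbar\cap\R^n=L$.
\end{proof}

\begin{ex}
Let $L\subseteq\R^3$ be the set where $\max\{x_1,x_2-1,x_3-2\}$ is attained at least twice. Then
\[
p^\emptyset=(-1,0,0),\qquad p^{\{1\}}=(-\infty,-1,0),\qquad p^{\{2\}}=(-2,-\infty,0).
\]
The two orderings of $\{1,2\}$ give $w(\{1,2\})=-1-1=0-2$. Likewise $w(\{1,3\})=-1$ and $w(\{2,3\})=0$, so we recover the coefficients of the defining equation.
\end{ex}

\end{document}
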